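# Many-body derivation of the nonlinear Schrödinger equations generated by a trace-form entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a formal extension of Nelson's stochastic quantization, Scarfone obtained a family of Schrödinger equations whose complex nonlinearity is fixed by a trace-form entropy. We prove that these equations are the limit of a linear and completely positive dynamics of $N$ bosons, obtained by quantizing a lattice gas with that entropy. On a $d$-dimensional periodic lattice of mesh $\varepsilon$, with $N\simeq\varepsilon^{-\nu}$ and $\nu>d+2$, the reduced density matrices and the densities of mass, momentum and energy converge with an explicit rate. This holds as long as the solution is smooth and free of zeros and the equation is parabolic. The threshold is sharp, since the convergence of the energy can fail for every $d<\nu\le d+2$. The construction also enlarges the family by two arbitrary functions. For the Boltzmann-Gibbs entropy it gives a Doebner-Goldin equation.

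## 1. Introduction

Nonlinear Schrödinger equations (NSEs) with a complex nonlinearity appear when a diffusion term is added to the quantum continuity equation. Doebner and Goldin [1] found the case of linear diffusion in the representation theory of current algebras. Nonlinear kinetics were later treated by Nelson's method [2, 3] and by canonical quantization [4]. In [5], Scarfone associated with a trace-form entropy the equation

$$i\,\partial_t\psi=-\tfrac12\Delta\psi+V\psi+\frac{\lambda}{\rho}\,\nabla\cdot\big(f(\rho)\nabla\rho\big)\,\psi ,\qquad \lambda=D^2a_1+\tfrac i2D .\tag{1.1}$$

Here $\rho=|\psi|^2$, the entropy determines $f$, $D>0$ is a diffusion coefficient and $a_1$ is a real parameter. We set $\hbar$ and the mass equal to one.

Equation (1.1) was proposed as the mean field description of interacting particles in contact with a reservoir. However, no $N$-particle dynamics enters its derivation, in which two kinetic equations and a Newton law are postulated for a one-body density. Later work on dissipative NSEs, based on quantum Fokker-Planck models [6] or on scale relativity [7], also remains at the one-body level.

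For closed systems, the derivation of NSEs from many-body dynamics is a classical subject [8, 9]. For open systems, the closest precedent is due to Alicki and Messer [10], who obtained nonlinear quantum semigroups, and a frictional NSE, from a mean field coupling to a bath. The mean field approximation has since been justified for collective state-dependent rates [11] and time-dependent generators [12], and quantitative relative entropy estimates have been proved [13, 14]. These results on open systems keep the one-particle space fixed as $N$ grows. The semiclassical theory of the Lindblad equation [15–17] likewise concerns a fixed number of degrees of freedom. None of them reaches (1.1), whose nonlinearity is local and of the same differential order as the kinetic term. To our knowledge, no many-body derivation of (1.1) has been given, even for $f=1$.

In this paper we give such a derivation. It has two ingredients:

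(i) a reversible lattice gas with the prescribed entropy, whose jumps become Lindblad operators and are combined with coherent tunnelling;

(ii) a Lyapunov function for the limiting dynamics, whose quantization controls the many-body state as the mesh vanishes and the number of particles diverges.

Section 2 introduces the lattice gas. In section 3 we quantize it and state the main result. Section 4 proves that the state concentrates on the solution of the NSE. In section 5 we deduce the convergence of the observables and show that the condition on $N$ is sharp. Section 6 treats the Boltzmann-Gibbs (BG) entropy, and section 7 contains the conclusions.

## 2. Lattice gas and nonlinear kinetics

Following [5], consider the entropy

$$S(\rho)=-\int dx\int d\rho\,\ln\kappa(\rho),\qquad f(\rho)=F'(\rho)=\rho\,\frac{\kappa'(\rho)}{\kappa(\rho)} .\tag{2.1}$$

We assume that $\kappa$ is smooth on $(0,\infty)$, with $\kappa>0$ and $\kappa'>0$. In the absence of a drift, the associated kinetic equation is $\partial_t\rho=D\Delta F(\rho)$.

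Let $\Lambda=(\varepsilon\mathbb Z/\mathbb Z)^d$, where $1/\varepsilon\ge3$ is an integer. We place $N$ particles on $\Lambda$, with occupation numbers $n=(n_x)$ and mean occupation

$$K=N\varepsilon^d .$$

An occupied site $x$ sends a particle to a neighbour $y\sim x$ at the rate $K\varepsilon^{-2}R\big(n_x/K,(n_y+1)/K\big)$, where

$$R(r,s)=D\,\kappa(r)\,\frac{F(r)-F(s)}{\kappa(r)-\kappa(s)} .\tag{2.2}$$

Rates depending on both occupations are familiar from misanthrope processes [18] and from the kinetic interaction principle [19]. The function (2.2) is smooth and positive, and

$$\frac{R(r,s)}{R(s,r)}=\frac{\kappa(r)}{\kappa(s)},\qquad R(r,s)-R(s,r)=D\,[F(r)-F(s)],\qquad R(r,r)=Dr .\tag{2.3}$$

The first relation is detailed balance for the weights $\pi(n)=\prod_x\prod_{k=1}^{n_x}\kappa(k/K)^{-1}$. If $K\to\infty$, $\varepsilon\to0$, and $n/K$, $n'/K$ approach uniformly two continuous positive profiles $\rho$, $\rho'$, a Riemann sum gives

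$$N^{-1}\ln\big[\pi(n)/\pi(n')\big]\to S(\rho)-S(\rho') .$$

Thus (2.1) is the Boltzmann entropy of the gas. The second relation in (2.3) gives, for large $K$, the current $-D\nabla F(\rho)$ of the kinetic equation.

## 3. Quantization of the many-body system

We regard the configurations $|n\rangle$ as the occupation basis of $N$ bosons, with annihilation operators $a_x$. The one-particle norm is $\|u\|_2^2=\varepsilon^d\sum_x|u_x|^2$. The Hamiltonian is

$$H=\sum_x a_x^\dagger\big[(-\tfrac12\Delta_\varepsilon+V)a\big]_x ,$$

where $\Delta_\varepsilon$ is the lattice Laplacian and $V$ is a smooth real potential on the torus $\mathbb T^d$.

We call *amplitude* a smooth complex function $w$ on $(0,\infty)^2$ which is real for $r=s$ and satisfies $|w|\le C(r+s+1/r+1/s)^C$. For each ordered pair of neighbours we define

$$J_{xy}|n\rangle=\frac{\sqrt K}{\varepsilon}\;w\Big(\frac{n_x}K,\frac{n_y+1}K\Big)\,|n-e_x+e_y\rangle ,\tag{3.1}$$

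where $e_x$ denotes one particle at $x$, and $J_{xy}|n\rangle=0$ if $n_x=0$. The density matrix obeys the Lindblad equation [20]

$$\dot\varrho=\mathcal L\varrho=-i[H,\varrho]+\mathcal D\varrho,\qquad \mathcal D\varrho=\sum_{x\sim y}\Big(J_{xy}\varrho J_{xy}^\dagger-\tfrac12\{J_{xy}^\dagger J_{xy},\varrho\}\Big).\tag{3.2}$$

This evolution is linear, completely positive and local, and it conserves $N$. For $H=0$, the diagonal of $\varrho$ follows the classical gas with rate function $|w|^2$. This embedding of a Markov process in a quantum dynamics is standard (see, for instance, [11]).

To write the limit equation, we introduce

$$Y(r,s)=\frac{|w(s,r)|^2-|w(r,s)|^2}{2r}+i\,\mathrm{Im}\big[(\bar w\,\partial_1w)(r,s)+(\bar w\,\partial_2w)(s,r)\big].\tag{3.3}$$

Since $w(r,r)$ is real, $Y(r,r)=0$. With $Y_k(r)=\partial_s^kY(r,s)|_{s=r}$, the NSE reads

$$\partial_t\psi=i\big(\tfrac12\Delta-V\big)\psi+\big[Y_1(\rho)\,\Delta\rho+Y_2(\rho)\,|\nabla\rho|^2\big]\psi .\tag{3.4}$$

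In particular, for

$$w(r,s)=\sqrt{R(r,s)}\;(r/s)^{iDa_1}\tag{3.5}$$

equation (2.3) gives $Y=-i\lambda[F(s)-F(r)]/r$, and (3.4) is exactly (1.1). If (3.5) grows too fast, we multiply it by a smooth, real, symmetric cut-off with compact support in $(0,\infty)^2$. This leaves (3.4) unchanged on any prescribed compact range of densities, so every entropy (2.1) is covered.

Identifying $\mathbb C$ with $\mathbb R^2$, the second order part of (3.4) is $M\Delta\psi$. In the basis $(\psi,i\psi)$,

$$M=\begin{pmatrix}2\rho\,\mathrm{Re}\,Y_1&-\frac12\\[2pt] \frac12+2\rho\,\mathrm{Im}\,Y_1&0\end{pmatrix}.\tag{3.6}$$

Its eigenvalues have positive real part exactly when

$$\mathrm{Re}\,Y_1(\rho)>0,\qquad 1+4\rho\,\mathrm{Im}\,Y_1(\rho)>0 .\tag{3.7}$$

For (1.1) this means $4D^2a_1f(\rho)<1$. Under (3.7) the system is parabolic in the sense of Petrovskii. A smooth datum without zeros satisfying (3.7) therefore has a unique smooth solution with the same properties on some interval $[0,T_*)$ [21].

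Let $\psi^\varepsilon(t)$ be the normalized restriction of $\psi(t)$ to $\Lambda$, and let $\gamma^{(k)}_t$ be the $k$-particle reduced density matrix of $\varrho_t$, with unit trace. We write $b_x=a_x/\sqrt K$ and denote by $\nabla_i$ the forward difference quotient in the direction $i$. Our main result is the following.

**Theorem 1.** *Let $w$ be an amplitude. Let $\psi$ be a smooth normalized solution of (3.4) on $[0,T_*)\times\mathbb T^d$ which has no zeros and satisfies (3.7). Let*

$$N=\lceil\varepsilon^{-\nu}\rceil,\qquad \nu>d+2,\qquad 0<\mu<\mu_*=\min\Big\{2,\frac{\nu-d-2}2\Big\},$$

*and let $\varrho_t$ solve (3.2) starting from the product state $\psi^\varepsilon(0)^{\otimes N}$. Fix $T<T_*$ and $k\ge1$. Then, as $\varepsilon\to0$, uniformly in $t\le T$ and $x\in\Lambda$,*

$$\mathrm{Tr}\,\Big|\gamma_t^{(k)}-|\psi^\varepsilon(t)\rangle\langle\psi^\varepsilon(t)|^{\otimes k}\Big|=O(\varepsilon^\mu),\tag{3.8}$$

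$$\big|\langle b_x^\dagger b_x\rangle-|\psi|^2\big|+\big|\langle b_x^\dagger\nabla_ib_x\rangle-\bar\psi\,\partial_i\psi\big|+\big|\langle(\nabla_ib_x)^\dagger\nabla_ib_x\rangle-|\partial_i\psi|^2\big|=O(\varepsilon^\mu).\tag{3.9}$$

Before the proof we make three remarks.

- First, condition (3.7) cannot be dispensed with. Around a uniform state with $V=0$, a Fourier mode $\mathbf k$ evolves with $\exp(-t|\mathbf k|^2M)$. If either inequality is strictly reversed, the growth rate is proportional to $|\mathbf k|^2$ and the linearized problem is ill posed. This restricts the parameter $a_1$, which is left free in [5].

- Second, the family (3.4) is larger than (1.1). Take $w=\sqrt R\,e^{i\vartheta}$, cut off if necessary, with $\vartheta=A(r)-A(s)+B\big(\frac{r+s}2\big)(r-s)^2$. The imaginary part of the nonlinear potential is the same as in (1.1). By (3.3), its real part is $\alpha_1(\rho)\Delta\rho+\alpha_2(\rho)|\nabla\rho|^2$, where
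$$\alpha_1=D\,(A'f+4\rho B),\qquad \alpha_2=D\,(A'f'+4B+2\rho B').$$
Eliminating $A'$ leaves a linear first order equation for $B$. Hence $\alpha_1$ and $\alpha_2$ can be arbitrary smooth functions.

- Finally, the construction does not use Nelson's mean derivatives. The constant $a_1$, which in [5] comes from the choice of a stochastic acceleration, here measures the phase acquired in a jump.

## 4. Mean field limit

From now on $\varepsilon$ is small, $T<T'<T_*$, and $C,c$ are positive constants independent of $\varepsilon$. In this section $K\ge\varepsilon^{-2}$, and $\psi(t)$ also denotes the restriction of the solution to $\Lambda$. We have $\Delta_\varepsilon=-\sum_i\nabla_i^*\nabla_i$, and we use the norms

$$\|u\|_p^p=\varepsilon^d\sum_x\big(|\mathrm{Re}\,u_x|^p+|\mathrm{Im}\,u_x|^p\big),\qquad \|u\|_{1,p}^p=\|u\|_p^p+\sum_i\|\nabla_iu\|_p^p ,$$

with the usual meaning for $p=\infty$.

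*The classical field.* For $z\in(\mathbb C\setminus\{0\})^\Lambda$ we define

$$X(z)_x=\varepsilon^{-2}\sum_{y\sim x}\Phi(z_x,z_y)-iV(x)z_x,\qquad \Phi(u,v)=\tfrac i2(v-u)+u\,Y(|u|^2,|v|^2).\tag{4.1}$$

Since $\Phi(u,u)=0$, at $z=\psi(t)$ the first term is the lattice Laplacian, at $y=x$, of the smooth function $y\mapsto\Phi(\psi(x),\psi(y))$. By (3.4),

$$\|X(\psi)-\partial_t\psi\|_\infty\le C\varepsilon^2 .\tag{4.2}$$

The function $(\partial_u+\partial_v)\Phi$ also vanishes for $u=v$. For the same reason, its sum over the neighbours is $O(\varepsilon^2)$. Moreover $\partial_v\Phi(\psi_x,\psi_y)=M(t,x)+O(\varepsilon)$, with $M$ given by (3.6). The real-linear derivative $\mathcal A(t)$ of $X$ at $\psi(t)$ therefore has the form

$$(\mathcal A\xi)_x=M(t,x)\,\Delta_\varepsilon\xi_x+O\Big(|\xi_x|+\sum_{y\sim x}|\xi_y-\xi_x|/\varepsilon\Big).\tag{4.3}$$

To estimate the nonlinear remainder, we split $\Phi$ into its antisymmetric and symmetric parts. Near the diagonal they can be written as $P(u,v)(v-u)$ and $Q(u,v)[v-u,v-u]$, with $P$ and $Q$ smooth. Indeed, a symmetric function which vanishes on the diagonal vanishes there to second order. Hence

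$$X(z)_x=-\sum_i\nabla_i^*(P\,\nabla_iz)_x+\sum_{y\sim x}Q\Big[\frac{z_y-z_x}\varepsilon,\frac{z_y-z_x}\varepsilon\Big]-iVz_x ,$$

where $P$ and $Q$ are evaluated at the two ends of each bond. For small $\|\xi\|_{1,\infty}$, Taylor's formula gives

$$X(\psi+\xi)-X(\psi)-\mathcal A\xi=\zeta_0+\sum_{i=1}^d\nabla_i^*\zeta_i,\qquad \max_{0\le i\le d}\|\zeta_i\|_p\le C\|\xi\|_{1,\infty}\|\xi\|_{1,p}.\tag{4.4}$$

*Linear estimates.* Let $U(\tau,t)$ be the propagator of $\dot\xi=\mathcal A\xi$, and put $\ell(\tau)=(\tau+\varepsilon^2)^{1/2}$. We claim that, for $0\le t\le\tau\le T'$ and $1\le p\le\infty$,

$$\|U\xi\|_{1,p}\le C\|\xi\|_{1,p},\qquad \|U\xi\|_{1,p}\le\frac{C\|\xi\|_p}{\ell(\tau-t)},\qquad \int_t^{T'}\|U\nabla_i^*\xi\|_{1,p}\,d\tau\le C\,|\ln\varepsilon|\,\|\xi\|_p .\tag{4.5}$$

We freeze the coefficients, as in the theory of parabolic difference schemes [22]. Let $M_0$ be one of the values of $M$. By compactness and (3.7), $|e^{-\tau M_0}|\le Ce^{-c\tau}$ uniformly in $M_0$. On the infinite lattice, the kernel of $e^{\tau M_0\Delta_\varepsilon}$ is

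$$\Gamma_\tau(x)=\int_{[-\pi,\pi]^d}\frac{d\mathbf k}{(2\pi)^d}\,e^{i\mathbf k\cdot x/\varepsilon}\exp\Big[-\frac{2\tau}{\varepsilon^2}\sum_i(1-\cos k_i)\,M_0\Big].$$

With $\ell=\ell(\tau)$, a derivative of order $l$ of the symbol of $\nabla^j\Gamma_\tau$ is bounded by $C\ell^{-j}(\ell/\varepsilon)^l\exp(-c|\mathbf k|^2\ell^2/\varepsilon^2)$. Integration by parts gives

$$|\nabla^j\Gamma_\tau(x)|\le C\ell^{-j}(\varepsilon/\ell)^d\,(1+|x|/\ell)^{-d-2},\qquad j=0,1,2.\tag{4.6}$$

Since $\ell\le C$, the same bound holds after periodization.

Now let $u$ solve $\dot u=\mathcal Au$. Fix $(\tau,x)$ and take $M_0=M(\tau,x)$. By (4.3),

$$\dot u=M_0\Delta_\varepsilon u-\sum_i\nabla_i^*\big[(M-M_0)\nabla_iu\big]+O(|u|+|\nabla u|),$$

where the last term involves only neighbouring sites. We also have $|M(\tau',y)-M_0|\le C\big(|y-x|+\ell(\tau-\tau')\big)$. Duhamel's formula and (4.6) show that $v=|u|+|\nabla u|$ satisfies

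$$v(\tau,x)\le \big(|\Gamma_{\tau-t}*u(t)|+|\nabla\Gamma_{\tau-t}*u(t)|\big)(x)+C\int_t^\tau\frac{(\omega_{\tau-\tau'}*v(\tau'))(x)}{\ell(\tau-\tau')}\,d\tau' .$$

Here $\omega_\tau(x)=(\varepsilon/\ell)^d(1+|x|/\ell)^{-d-1}$ does not depend on $M_0$, and $\sum_x\omega_\tau(x)\le C$. We bound the first term by (4.6) as well. Young's inequality then gives

$$\|u(\tau)\|_{1,p}\le Ca(\tau)+C\int_t^\tau(\tau-\tau')^{-1/2}\|u(\tau')\|_{1,p}\,d\tau' .$$

If $u(t)=\xi$, we may take $a=\|\xi\|_{1,p}$ or $a=\|\xi\|_p/\ell(\tau-t)$. If $u(t)=\nabla_i^*\xi$, we take $a=\|\xi\|_p/\ell(\tau-t)^2$. The singular Gronwall lemma [23, lemma 7.1.1] allows us to replace $\|u(\tau')\|_{1,p}$ by $Ca(\tau')$ under the integral. The three bounds (4.5) follow by integration.

*The generator in phase space.* We extend (3.2) to the Fock space, setting $J_{xy}|n\rangle=0$ when $n_x+n_y>N$. The jump operators are then bounded, and the $N$-particle dynamics is unchanged.

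Let $|z\rangle$ be the normalized coherent states, $b_x|z\rangle=z_x|z\rangle$. As in the phase space approach to closed systems [24], we use the anti-Wick quantization

$$\mathrm{Op}(\chi)=\int\chi(z)\,|z\rangle\langle z|\,d\Omega,\qquad d\Omega=\prod_x\frac K\pi\,d^2z_x .$$

Thus $\mathrm{Tr}\,\varrho\,\mathrm{Op}(\chi)$ is the mean of $\chi$ in the Husimi probability measure $\langle z|\varrho|z\rangle\,d\Omega$. Let $|\chi|_j(z)$ be the sum of the moduli of all the partial derivatives of order $j$ in the real coordinates. For an integer $q\ge2$ we put

$$[\chi]=\varepsilon^{-2}\sum_{j=1}^{2q}K^{1-\max(2,j)}\,|\chi|_j .$$

Suppose that $\chi\in C^{2q}$ is real and is supported where all the $|z_x|$ lie in a fixed compact subset of $(0,\infty)$. We claim that the dual generator satisfies

$$\mathcal L^\dagger\mathrm{Op}(\chi)=\mathrm{Op}\big(d\chi[X]+\mathcal E\big)+\mathcal R,\qquad |\mathcal E(z)|\le C[\chi](z),\qquad \|\mathcal R\|\le CK^{C_0-q/2}\sup\big(|\chi|+[\chi]\big),\tag{4.7}$$

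where $\mathcal E$ is real and $C_0$ does not depend on $q$.

The Hamiltonian moves coherent states along the flow $\dot z=i(\frac12\Delta_\varepsilon-V)z$. It therefore gives this part of $X$ with no error.

For the jumps, fix $x\sim y$ and write $J_{xy}=\varepsilon^{-1}\sqrt K\,B$. Then $B=b_y^\dagger\,g_K(n_x,n_y)\,b_x$, where

$$g_K(n,n')=g\Big(\frac{n+1}K,\frac{n'+1}K\Big)\mathbf 1_{n+n'<N},\qquad g(r,s)=\frac{w(r,s)}{\sqrt{rs}} .$$

Both $|g_K|$ and $\|B\|$ are bounded by a fixed power of $K$. In the state $|z\rangle$, the numbers $n_x,n_y$ are independent Poisson variables with means $Kr$ and $Ks$, where $r=|z_x|^2$ and $s=|z_y|^2$. Outside an event of probability $O(e^{-cK})$, the pair $(n_x,n_y)/K$ lies in a fixed compact subset of $(0,\infty)^2$. There the finite differences satisfy, for any multi-index $j$,

$$\delta^jg_K=K^{-|j|}\big(\partial^jg+O(1/K)\big).$$

This has two consequences. A derivative of a Poisson mean in $r$ or $s$ is $K$ times the mean of the corresponding difference, and $n_x/K$, $n_y/K$ have variance $O(1/K)$. Hence

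$$\beta(z):=\langle z|B|z\rangle=\bar z_yz_x\,g(r,s)+O(1/K),\tag{4.8}$$

together with its derivatives of any fixed order. Next, $(b-z)^jB|z\rangle$, with $b=(b_x,b_y)$, equals the iterated commutator of $b$ with $B$ applied to $|z\rangle$. Since $[b_x,g_K]=(\delta_xg_K)b_x$, likewise for $y$, and $[b_y,b_y^\dagger]=1/K$, we get

$$\|(b-z)^jB|z\rangle\|\le C_jK^{-|j|}.\tag{4.9}$$

The operator $B^\dagger$ has the same form and obeys the corresponding estimates.

Let $\partial,\bar\partial$ be the complex derivatives in $(z_x,z_y)$. We have

$$\partial^j|z\rangle\langle z|=K^{|j|}(b^\dagger-\bar z)^j|z\rangle\langle z|,\qquad \bar\partial^j\beta=K^{|j|}\langle z|(b-z)^jB|z\rangle .$$

The vectors $(b^\dagger-\bar z)^j|z\rangle$ form an orthogonal basis for the two modes, with squared norms $j!\,K^{-|j|}$. Expanding $B|z\rangle$ in this basis, we obtain

$$B|z\rangle\langle z|=\sum_{|j|<q}\frac{K^{-|j|}}{j!}\,\bar\partial^j\beta\;\partial^j|z\rangle\langle z|+|r_z\rangle\langle z| .$$

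The positive operator $K^q\sum_{|j|=q}(b^\dagger-\bar z)^j(b-z)^j$ is diagonal in this basis, and is at least $1$ on the vectors of degree $\ge q$. By (4.9), $\|r_z\|\le CK^{-q/2}$. Integration by parts now gives

$$B\,\mathrm{Op}(\chi)=\mathrm{Op}\Big(\sum_{|j|<q}\frac{(-K)^{-|j|}}{j!}\,\partial^j(\chi\,\bar\partial^j\beta)\Big)+O\big(K^{2-q/2}\sup|\chi|\big).\tag{4.10}$$

To bound the error, we first integrate over $z_x,z_y$, which range in a set of measure $O(K^2)$. The remaining variables $z'$ cost nothing, because the resolution of the identity gives $\|\int A(z')\otimes|z'\rangle\langle z'|\,d\Omega\|\le\sup\|A(z')\|$. Formula (4.10) also holds for complex $\chi$, and for $B^\dagger$ with $\bar\beta$ in place of $\beta$. By taking adjoints, $\mathrm{Op}(\chi)B$ is given by (4.10) with $\partial$ and $\bar\partial$ exchanged.

In the commutator, the terms in which $\chi$ is not differentiated cancel exactly. Up to $K$ times the error in (4.10), we find $K[\mathrm{Op}(\chi),B]=\mathrm{Op}(\chi_1)$, where

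$$\chi_1=\bar\partial\beta\cdot\partial\chi-\partial\beta\cdot\bar\partial\chi+\cdots .$$

The dots stand for derivatives of $\chi$ of order $j\ge1$ in $z_x,z_y$. Their coefficients are $O(K^{1-\max(2,j)})$, as are the derivatives of these coefficients.

The pair $(x,y)$ contributes $\frac12\varepsilon^{-2}KB^\dagger[\mathrm{Op}(\chi),B]+\text{h.c.}$ to $\mathcal D^\dagger\mathrm{Op}(\chi)$. We apply (4.10) to $B^\dagger\mathrm{Op}(\chi_1)$. The result is $\varepsilon^{-2}$ times the derivative of $\chi$ along $\frac12(\bar\beta\,\bar\partial\beta-\beta\,\bar\partial\bar\beta)$, plus terms of the same type as the dots, of order at most $2q$. By (4.8), up to $O(1/K)$, the $x$ and $y$ components of this vector field are

$$z_x\Big(i\,\mathrm{Im}\,\bar w\partial_1w-\frac{|w|^2}{2r}\Big),\qquad z_y\Big(i\,\mathrm{Im}\,\bar w\partial_2w+\frac{|w|^2}{2s}\Big).$$

Summing over the pairs gives the term containing $Y$ in (4.1). Each partial derivative of $\chi$ occurs for at most $4d$ pairs, which gives the bound on $\mathcal E$. Finally, $|\chi_1|\le CK[\chi]$, while $\|B\|$, $\varepsilon^{-2}$ and the number of pairs are bounded by fixed powers of $K$. This proves (4.7).

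*The Lyapunov function.* Let $p>2q$ be an even integer. As in the converse Lyapunov theorems [25], we integrate a norm along the linearized flow:

$$G(t,\xi)=\int_t^{T'}\|U(\tau,t)\xi\|_{1,p}^p\,d\tau,\qquad t\le T .$$

Write $m=\|\xi\|_{1,p}$, $\phi=\|U(\tau,t)\xi\|_{1,p}$ and $\ell=\ell(\tau-t)$. By (4.5), $\phi\le Cm$. By (4.3), $\mathcal A$ is $O(\varepsilon^{-2})$ in the norm $\|\cdot\|_{1,p}$, so that $\phi\ge cm$ for $\tau-t\le\varepsilon^2$. Together with $\partial_tU=-U\mathcal A(t)$, this gives

$$c\,\varepsilon^2m^p\le G\le Cm^p,\qquad \partial_tG+dG[\mathcal A\xi]=-m^p .\tag{4.11}$$

Moreover, $|dG[v]|\le Cm^{p-1}\int\|Uv\|_{1,p}\,d\tau$. From (4.2), (4.4) and (4.5) we obtain

$$\partial_tG+dG\big[X(\psi+\xi)-\partial_t\psi\big]\le-m^p+C|\ln\varepsilon|\,\|\xi\|_{1,\infty}m^p+C\varepsilon^2m^{p-1}.\tag{4.12}$$

We also need the higher derivatives of $G$. Each real component of $(U\xi)_x$ or $(\nabla_iU\xi)_x$ is a linear form in $\xi$. By (4.5) with $p=\infty$, the moduli of its coefficients sum to at most $C/\ell$. Differentiating the $p$th powers of these forms gives $|G|_j\le C\int\phi^{p-j}\ell^{-j}d\tau$. If $j_1+\dots+j_k=j\le 2q$, Hölder's inequality yields

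$$\int\phi^{p-j_i}\ell^{-j_i}d\tau\le G^{1-j_i/j}\Big(\int\phi^{p-j}\ell^{-j}d\tau\Big)^{j_i/j}.$$

Therefore

$$\prod_{i=1}^k|G|_{j_i}\le C\,G^{k-1}m^{p-j}I_j,\qquad I_j=\int_t^{T'}\ell^{-j}d\tau ,\tag{4.13}$$

where $I_1\le C$ and $I_j\le C\varepsilon^{2-j}|\ln\varepsilon|$ for $j\ge2$.

We now choose $\mu<\mu'<\mu_*$ and set

$$\eta=\varepsilon^{\mu'},\qquad \sigma=\varepsilon^2+\Big(\frac{|\ln\varepsilon|}{K\varepsilon^2}\Big)^{1/2}.$$

The ratio $\sigma/\eta$ is bounded by a positive power of $\varepsilon$. This is where $\nu>d+2$ is needed. Our test function is

$$\chi_t(z)=h^p,\qquad h=\big(1-\eta^{-p}G(t,\xi)\big)_+,\qquad \xi=z-\psi(t).$$

On its support, (4.11) gives $m^p\le C\varepsilon^{-2}\eta^p$. For $p$ large enough we thus have, on the support,

$$\|\xi\|_{1,\infty}\le\varepsilon^{-d/p}m\le C\varepsilon^{-(d+2)/p}\eta\le\varepsilon^\mu .\tag{4.14}$$

In particular (4.7) applies to $\chi_t$, and the second term on the right of (4.12) is at most $m^p/2$.

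The chain rule and (4.13) give $|\chi_t|_j\le C\eta^{-p}(hm)^{p-j}I_j$. Since $\varepsilon^{-2}K^{1-\max(2,j)}I_j\le C\sigma^j$, it follows that

$$[\chi_t]\le C\eta^{-p}\sum_{j=1}^{2q}\sigma^j(hm)^{p-j}\le C\varepsilon^{-2}.$$

Combining this bound with (4.12) and using $h\le1$, we find

$$\partial_t\chi_t+d\chi_t[X]+\mathcal E\ \ge\ \eta^{-p}\Big[(hm)^p-C\sum_{j=1}^{2q}\sigma^j(hm)^{p-j}\Big]\ \ge\ -C(\sigma/\eta)^p ,\tag{4.15}$$

where the last step is Young's inequality.

*Concentration.* Let $\tilde\varrho_t$ be the solution on the Fock space starting from the coherent state $|\psi^\varepsilon(0)\rangle$. Its initial Husimi measure is Gaussian, centred at $\psi^\varepsilon(0)=(1+O(\varepsilon^2))\psi(0)$, with variance $1/K$ at each site. The mean of $m^p$ is therefore at most $C\sigma^p$. Since $1-\chi_0\le p\,\eta^{-p}G$, the mean of $1-\chi_0$ is at most $C(\sigma/\eta)^p$.

The map $\mathrm{Op}$ preserves inequalities, so (4.7) and (4.15) give

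$$1-\mathrm{Tr}\,\tilde\varrho_t\,\mathrm{Op}(\chi_t)\le C(\sigma/\eta)^p+C\varepsilon^{-2}K^{C_0-q/2},\qquad t\le T .\tag{4.16}$$

Choosing first $q$ and then $p$ large, we make the right-hand side smaller than any prescribed power of $\varepsilon$.

It remains to fix the particle number, which we do by projection, as in [9]. Consider the set

$$\mathcal B_t=\big\{z:\ \|e^{i\theta}z-\psi(t)\|_{1,\infty}>\varepsilon^\mu\ \text{ for every }\theta\big\}.$$

By (4.14), its indicator is at most $1-\chi_t$. The operator $\mathrm{Op}(\mathbf 1_{\mathcal B_t})$ is positive, and it commutes with the particle number because $\mathcal B_t$ is invariant under a global phase. Since $H$ and the $J_{xy}$ also commute with the particle number, the $N$-particle block of $\tilde\varrho_t$ is $p_N\varrho_t$, with $p_N=e^{-N}N^N/N!\ge cN^{-1/2}$. Dividing (4.16) by $p_N$ costs a fixed power of $\varepsilon$. Hence the Husimi measure $\mathbb P_t$ of $\varrho_t$ satisfies

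$$\sup_{t\le T}\mathbb P_t(\mathcal B_t)=O(\varepsilon^l)\qquad\text{for every }l .\tag{4.17}$$

## 5. Time evolution of observables

We now complete the proof of theorem 1. With $u=z/\|z\|_2$,

$$\langle z|\varrho_t|z\rangle=e^{-N\|z\|_2^2}\,\frac{(N\|z\|_2^2)^N}{N!}\,\langle u^{\otimes N},\varrho_t\,u^{\otimes N}\rangle .$$

Under $\mathbb P_t$, the variable $N\|z\|_2^2$ thus has a Gamma law of parameter $N+\varepsilon^{-d}$, and $u$ has a density on the unit sphere proportional to $\langle u^{\otimes N},\varrho_tu^{\otimes N}\rangle$.

The quantitative de Finetti theorem [26, 27] states that, for this law of $u$, the mean of $|u\rangle\langle u|^{\otimes k}$ differs from $\gamma_t^{(k)}$ in trace norm by at most $4k|\Lambda|/N=4k/K$. Outside $\mathcal B_t$, the vector $u$ is within $C\varepsilon^\mu$ of $\psi^\varepsilon(t)$, up to a phase. Together with (4.17), this proves (3.8).

Next, the mean of $\bar z_xz_y$ is $\langle b_x^\dagger b_y\rangle+\delta_{xy}/K$. Up to $O(1/(K\varepsilon^2))$, the three expectations in (3.9) are therefore the means of $|z_x|^2$, $\bar z_x\nabla_iz_x$ and $|\nabla_iz_x|^2$. Outside $\mathcal B_t$ these functions are within $C\varepsilon^\mu$ of the stated limits. Everywhere they are bounded by $C\varepsilon^{-d-2}\|z\|_2^2$, and $\|z\|_2^4$ has a bounded mean. By the Cauchy-Schwarz inequality and (4.17), the contribution of $\mathcal B_t$ is negligible. This proves (3.9) and theorem 1.

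In particular, the momentum and energy functionals studied in [5] are the limits of the many-body momentum and energy per particle. For instance,

$$E_N(t):=\frac{\langle H\rangle}N=\int\big(\tfrac12|\nabla\psi|^2+V\rho\big)\,dx+O(\varepsilon^\mu).$$

With fewer particles this convergence fails, because the jumps heat the system at the scale of the lattice.

**Theorem 2.** *Let $V=0$, and let $w$ be a compactly supported amplitude with $\frac{d}{dr}w(r,r)\ne0$ at $r=1$. Let $\varrho_t$ start from the product state of $\psi=1$. There are constants $c,K_0>0$ such that, for $K\ge K_0$,*

$$E_N(t)\ge c\,\min\Big\{1,\frac1{N\varepsilon^{d+2}}\Big\}\qquad\text{for all }t\ge\varepsilon^2 .\tag{5.1}$$

To prove it, fix a bond and put $A=a_x-a_y$ and $u(t)=\langle A^\dagger A\rangle$. By symmetry, $u$ is the same for all bonds, and $E_N=u\,d/(2K\varepsilon^2)$. The Hamiltonian conserves $E_N$, so that

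$$\dot u=2\,\mathrm{Re}\,\langle A^\dagger\,\mathcal D^\dagger(A)\rangle+\sum_J\big\langle[A,J]^\dagger[A,J]\big\rangle ,\tag{5.2}$$

where the sum runs over all the jump operators. We shall use twice that a symmetric matrix with non-negative entries is bounded above by the diagonal matrix of its row sums.

We begin with the first term. A Taylor expansion of the matrix elements (3.1), which is uniform because $w$ has compact support, gives

$$\mathcal D^\dagger(a_x)|n\rangle=\varepsilon^{-2}\sum_{y\sim x}\Big[\sqrt{n_x}\;Y\Big(\frac{n_x}K,\frac{n_y}K\Big)+O(K^{-1/2})\Big]|n-e_x\rangle .$$

The function $Y$ has compact support and vanishes on the diagonal, so $\sqrt{n_x}\,|Y|\le C|\sqrt{n_x}-\sqrt{n_y}|$. The row sum bound for $a_x^\dagger a_y+a_y^\dagger a_x$ gives

$$A^\dagger A+2\ge\big(\sqrt{n_x+1}-\sqrt{n_y+1}\big)^2 .$$

By the Cauchy-Schwarz inequality, the modulus of the first term in (5.2) is then at most $C\varepsilon^{-2}\sqrt u\,(1+\sqrt u)$.

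For the second term, take a neighbour $x'\ne y$ of $x$, and put $r=n_x/K$ and $s=n_{x'}/K$. Each of $[A,J_{xx'}]$ and $[A,J_{x'x}]$ maps distinct basis vectors to multiples of distinct basis vectors. Up to $O(1/(K\varepsilon))$, the coefficients are

$$\frac{\sqrt r}\varepsilon\Big[\partial_1w(r,s)-\frac{w(r,s)}{2r}\Big],\qquad \frac{\sqrt r}\varepsilon\Big[\partial_2w(s,r)+\frac{w(s,r)}{2r}\Big].$$

By hypothesis their sum does not vanish at $r=s=1$. For large $K$, the second term in (5.2) is thus at least $c\,\varepsilon^{-2}$ times the probability that $r$ and $s$ both lie in a fixed neighbourhood of $1$.

This probability is large when the energy is small. The spectral gap of $-\frac12\Delta_\varepsilon$ exceeds $1$, so the fraction of particles in the constant mode is at least $1-E_N$. The row sums of $\sum_{x,y}a_x^\dagger a_y$ are at most $\varepsilon^{-d}\sqrt{K+1}\,\sum_y\sqrt{n_y}$. Hence

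$$1-E_N\le\frac{\varepsilon^d}N\sum_{x,y}\langle a_x^\dagger a_y\rangle\le\sqrt{1+1/K}\;\langle\sqrt r\rangle .$$

Since $\langle r\rangle=1$, we get $\langle(\sqrt r-1)^2\rangle\le2E_N+1/K$, and the same holds for $s$. By Chebyshev's inequality, the probability in question exceeds $1/2$ when $E_N$ and $1/K$ are small enough.

There are therefore $c_1,c_2>0$ such that $\dot u\ge c_1\varepsilon^{-2}$ whenever $u\le u_*=c_2\min\{1,K\varepsilon^2\}$. It follows that $u(t)\ge\min\{u_*,c_1t/\varepsilon^2\}$, which proves (5.1).

The function $\psi=1$ is a steady solution of (3.4) with zero energy. Theorem 2 applies, for every entropy, to the amplitude (3.5) cut off away from $(1,1)$, because $w(r,r)=\sqrt{Dr}$ near $r=1$. Hence the conclusion of theorem 1 cannot hold for any $d<\nu\le d+2$, even with $o(1)$ in place of the rate. The same relation between $N$ and the range of the interaction appears, as a sufficient condition, in Oelschläger's theory of moderately interacting classical diffusions [28].

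## 6. An example

For the BG entropy, $\kappa$ is proportional to $\rho$ and $f=1$. Equation (2.2) gives $R(r,s)=Dr$, so the classical gas consists of independent random walkers. The amplitude (3.5) needs no cut-off, and the jump operators are

$$J_{xy}=\frac{\sqrt D}\varepsilon\;\mathcal U\,a_y^\dagger\,(n_y+1)^{-1/2}a_x\,\mathcal U^\dagger,\qquad \mathcal U=\prod_x(n_x!)^{-iDa_1}.\tag{6.1}$$

The factor $a_y^\dagger(n_y+1)^{-1/2}$ is the Susskind-Glogower shift [29], which adds a particle without bosonic enhancement. The unitary $\mathcal U$ multiplies $a_x$ by $(n_x+1)^{iDa_1}$. It is a linear many-body counterpart of the nonlinear gauge transformations of [1].

The limit equation is the Doebner-Goldin equation

$$i\,\partial_t\psi=-\tfrac12\Delta\psi+V\psi+\lambda\,\frac{\Delta\rho}\rho\,\psi .\tag{6.2}$$

Condition (3.7) reduces to $a_1<a_0=1/(4D^2)$ and does not depend on the solution. It includes the purely imaginary nonlinearity $a_1=0$ and the value $a_1=(a_0-1)/2$ considered in [5]. In three dimensions, theorem 1 applies for $\nu>5$. For $\nu=9$ the error is $O(N^{-2/9+\delta})$ for every $\delta>0$.

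As an explicit solution, take any smooth, positive and normalized $\rho$ on the torus. Then $\psi=\rho^{1/2+iD}$ is a steady state of (6.2) in the potential

$$V=\frac{\Delta\sqrt\rho}{2\sqrt\rho}-\frac{D^2}2\,\frac{|\nabla\rho|^2}{\rho^2}-D^2a_1\frac{\Delta\rho}\rho .$$

In this state the quantum current $D\nabla\rho$ balances the diffusion current. For $a_1<a_0$, theorem 1 holds for it on every bounded time interval.

## 7. Conclusions

We have proved that the NSEs associated in [5] with a trace-form entropy are, in their parabolic range, the limit of a linear and completely positive dynamics of interacting bosons. The entropy which fixes the nonlinearity is the Boltzmann entropy of the underlying lattice gas. The imaginary part of the nonlinearity comes from the rates of the jumps, and the real part from their phases. The convergence is quantitative and includes the local densities of mass, momentum and energy. The exponent $d+2$ is the exact threshold for this statement.

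The result concerns smooth solutions without zeros on the torus. It does not cover the solitons of [5], whose density vanishes at infinity. The reservoir is described by a Lindblad generator, which we have not derived from a Hamiltonian coupling. Finally, theorem 2 concerns the energy only, and we have not determined the limit of the reduced density matrices at the critical scale $N\simeq\varepsilon^{-d-2}$.

## References

[1] Doebner H-D and Goldin G A 1992 Phys. Lett. A **162** 397; 1996 Phys. Rev. A **54** 3764

[2] Nelson E 1966 Phys. Rev. **150** 1079

[3] Kaniadakis G and Scarfone A M 2003 Rep. Math. Phys. **51** 225

[4] Scarfone A M 2005 Phys. Rev. E **71** 051103

[5] Scarfone A M 2007 *Stochastic quantization of interacting classical particles system* arXiv:cond-mat/0703115

[6] Guerrero P, López J L, Montejo-Gámez J and Nieto J 2012 J. Nonlinear Sci. **22** 631

[7] Chavanis P-H 2016 arXiv:1612.02323

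[8] Hepp K 1974 Commun. Math. Phys. **35** 265

[9] Rodnianski I and Schlein B 2009 Commun. Math. Phys. **291** 31

[10] Alicki R and Messer J 1983 J. Stat. Phys. **32** 299

[11] Fiorelli E, Müller M, Lesanovsky I and Carollo F 2023 arXiv:2302.04155

[12] Carollo F and Lesanovsky I 2024 arXiv:2403.17163

[13] Amini N H and Chalal S 2026 arXiv:2605.06973

[14] Guo G, Liang H and Wang Z 2026 arXiv:2605.08652

[15] Graefe E M, Longstaff B, Plastow T and Schubert R 2017 arXiv:1710.02022

[16] Hernández F, Ranard D and Riedel C J 2023 arXiv:2307.05326

[17] Galkowski J, Huang Z and Zworski M 2024 arXiv:2403.09345

[18] Cocozza-Thivent C 1985 Z. Wahrsch. Verw. Gebiete **70** 509

[19] Kaniadakis G 2001 Physica A **296** 405

[20] Lindblad G 1976 Commun. Math. Phys. **48** 119

[21] Taylor M E 2011 *Partial Differential Equations III* 2nd edn (Springer, New York) chapter 15, section 8

[22] Widlund O B 1966 Numer. Math. **8** 186

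[23] Henry D 1981 *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin)

[24] Ammari Z and Nier F 2008 Ann. Henri Poincaré **9** 1503

[25] Massera J L 1949 Ann. Math. **50** 705

[26] Christandl M, König R, Mitchison G and Renner R 2007 Commun. Math. Phys. **273** 473

[27] Lewin M, Nam P T and Rougerie N 2013 arXiv:1310.2200, theorem 2.1

[28] Oelschläger K 1985 Z. Wahrsch. Verw. Gebiete **69** 279

[29] Susskind L and Glogower J 1964 Physics **1** 49
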